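\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\newtheorem{remark}[proposition]{Remark}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Lr}{\mathcal{L}_{\rho}}
\newcommand{\HH}{\mathfrak{H}}
\newcommand{\Af}{\mathfrak{A}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\ep}{\epsilon}

\begin{document}

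\title{On global isospectral deformations of an arbitrary string}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Colville, Gomez and Szmigielski constructed isospectral deformations of an inhomogeneous string which are rational in the spectral parameter. They linearized them for densities that are $C^1$ or finitely supported and vanish near the endpoints. We attach such a deformation to every locally bounded Borel function $f(z)=o(z)$, and prove that it has exactly one global weak solution for every nonnegative Radon measure on the half-line, with no condition at either end. The flows commute and preserve the string operator up to unitary equivalence. When the first moment of the mass is finite near the origin, the spectral measure is multiplied by $e^{tf}$. The growth condition is sharp: uniqueness fails for $f(z)=z$. For a finite string with mixed boundary conditions and bounded $f$ we determine the exact lifespan.
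\end{abstract}

\tableofcontents

\section{Introduction}

Small vibrations of a string with unit tension and mass density $\rho$ are governed by the wave equation $\rho w_{\tau\tau}=w_{xx}$. If the string has unit length, its normal modes are the solutions of
\begin{equation}\label{eq:BVP}
-v''=z\rho v,\quad 0<x<1,\qquad v'(0)-hv(0)=0,\quad v'(1)+Hv(1)=0,
\end{equation}
where $h,H\in[0,\infty]$ describe the fastening of the ends. Since the work of M.G. Krein \cite{KK} it has been customary to let $\rho$ be any nonnegative measure. The eigenvalues do not determine $\rho$, and one may therefore look for evolution equations which move the mass without changing them. This search was begun by P.C. Sabatier (see the account in \cite{CGS}). It gained importance when Beals, Sattinger and Szmigielski \cite{BSS} recognized the Camassa--Holm (CH) equation as a flow of this kind for Dirichlet conditions.

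General boundary conditions were taken up by Colville, Gomez and Szmigielski \cite{CGS}. They studied the Zakharov--Shabat (ZS) equation
\begin{equation}\label{eq:ZS}
z\,\partial_t\rho=\tfrac12 b'''+z\Lr b,\qquad \Lr b=(\rho b)'+\rho b',
\end{equation}
with $b$ rational in $z$ and built from products of solutions of the string equation. Their main theorem says that a solution is isospectral, and that its spectral data evolve linearly, provided $\rho$ is either $C^1$ or a finite sum of point masses, and vanishes near both ends. The norming constant of an eigenvalue $\lambda$ is then multiplied by $e^{tf(\lambda)}$ with $f$ rational. We call $f$ the \emph{generator}. G\'orski and Szmigielski \cite{GS} added poles of higher order. For finitely many masses both papers solve the equations by continued fractions. Existence and uniqueness for other densities are not discussed there, and general measures are left open in \cite{CGS}.

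More is known for the CH equation, whose generator is $1/z$. Constantin and Molinet \cite{CM} proved existence and uniqueness when the momentum is a finite positive measure, and Eckhardt and Teschl \cite{ET} developed the corresponding inverse spectral theory. Eckhardt and Kostenko \cite{EK} constructed global solutions for signed data with strong decay at one end and a boundedness condition at the other.

We are concerned here with two questions:
\begin{enumerate}
\item does the deformation equation have a solution, and only one, for an arbitrary distribution of mass, and how long does it last?
\item which functions $f$ can serve as generators?
\end{enumerate}

The answers are contained in Theorem \ref{thm:main}. It is stated on the half-line, which contains all the problems \eqref{eq:BVP} with $h+H>0$. \emph{For every nonnegative Radon measure on $(0,\infty)$ and every locally bounded Borel function $f(z)=o(z)$ there is a global weak solution, it is unique among all weak solutions, and it is isospectral.} The mass may accumulate at any rate at both ends, so the spectrum may be continuous, have multiplicity two, and reach zero. The solution is computed from the linear flow $e^{-tf(A)}$, where $A$ is the initial string operator. If $\int_0^1x\,d\rho<\infty$, the spectral measure is multiplied by $e^{tf}$. One cannot replace $o(z)$ by $O(z)$.

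On $[0,1]$ with Dirichlet conditions the flow is therefore global. At any other kind of end the mass in general leaves the interval, and for bounded $f$ Corollary \ref{cor:life} says exactly when. The remaining case $h=H=0$ is treated for bounded generators only, which is enough for the flows of \cite{CGS}. Signed densities are not considered.

Several ideas in the proofs are borrowed. The solution of isospectral flows by triangular factorization goes back to Symes \cite{Sy}. It was developed in infinite dimensions by Deift, Li and Tomei \cite{DLT} and applied to the CH equation by Li \cite{Li}. See also \cite{OR,Re} for Toda flows with general generators and for canonical systems, and \cite{Be} for factorization by spectral methods. McKean \cite{McK} generated isospectral flows of Schr\"odinger operators from Darboux transformations made of Weyl solutions, and Kotani \cite{Ko} constructed KdV flows without decay from Weyl functions. For the CH equation transformations of this type are studied in \cite{RS}. The truncation of $f$ follows the method of commuting flows of Killip and Vi\c{s}an \cite{KV}, and mollifiers are used in the manner of DiPerna and Lions \cite{DL}. The main new step is Lemma \ref{lem:cov}: Darboux transformations act on \emph{all} weak solutions, in the whole range $f=o(z)$.

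In section \ref{sec:def} we define the deformations for arbitrary measures, and in section \ref{sec:BC} we relate them to \eqref{eq:BVP} and to the flows of \cite{CGS}. Section \ref{sec:bounded} constructs the flows with bounded generators. Section \ref{sec:main} removes the boundedness and proves uniqueness and linearization. Section \ref{sec:ex} contains examples, including the one showing sharpness. Appendix I supplies two estimates for mollifiers, and Appendix II deals with Neumann--Neumann conditions.

\section{Arbitrary strings and their deformations}\label{sec:def}

Let $\MM$ be the set of nonnegative Radon measures on $(0,\infty)$ with the vague topology, which on $\MM$ is that of distributions. We write $T[\chi]$ for the value of a distribution on $\chi\in C_c^\infty(0,\infty)$. Solutions of $-v''=z\rho v$ are continuous and $v'$ is locally of bounded variation; we take $v'$ right continuous. For such functions we use the convention of \cite{CGS},
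\[
\Lr b=(\rho b)'+\langle b'\rangle\rho ,
\]
where $\langle b'\rangle$ is the mean of the one-sided derivatives. If $-u''=\lambda\rho u$ with $\lambda\ne0$, then $(u'^2)'=2\langle u'\rangle u''$, and therefore
\begin{equation}\label{eq:square}
\Lr u^2=\Big(\rho u^2-\frac{u'^2}{\lambda}\Big)'=-\frac1{2\lambda}(u^2)'''.
\end{equation}

Let $\HH$ be the Hilbert space of locally absolutely continuous $v$ on $[0,\infty)$ with $v(0)=0$ and $\|v\|^2=\int v'^2dx<\infty$. The functions $k_x(y)=\min(x,y)$ satisfy $(v,k_x)=v(x)$. The form $\int v^2d\rho$ on $\HH\cap L^2(\rho)$ is closed, and truncation shows that $C_c^\infty(0,\infty)$ is a core. Let $K\ge0$ be its self-adjoint operator. We put $A=K^{-1}$, with the value $\infty$ on $\ker K$, so that $F(A)$ is defined for Borel functions $F$ on $[0,\infty]$. The part of $A$ in $(\ker K)^\perp$ will be called the \emph{string operator}. It is unitarily equivalent to the Friedrichs realization of $-\frac{d}{d\rho}\frac{d}{dx}$ in $L^2(\rho)$.

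We use the following standard facts of Weyl theory \cite{KK,ET2}. For $z\notin[0,\infty)$ there are solutions $\phi,\psi$, the left and right Weyl solutions, such that
\[
G(x,y;z):=((1-zK)^{-1}k_x,k_y)=\phi(x)\psi(y)/W\quad(x\le y),\qquad W=\phi'\psi-\phi\psi'.
\]
For $z<0$ they can be taken positive. Then $\phi$ is convex with $\phi(0+)=0$ and $\psi$ is nonincreasing, so $\phi/\psi$ increases from $0$ to $\infty$. Thus $\phi$ and $\psi$ span the two edges of the cone of positive solutions. Let $\boldsymbol\phi,\boldsymbol\psi$ be the columns of Cauchy data at a point $x_0$. The Weyl matrix
\[
\mathcal W(z)=(\boldsymbol\phi\boldsymbol\psi^T+\boldsymbol\psi\boldsymbol\phi^T)/(2W)
\]
is a Herglotz function. If $\Omega$ is its measure, the string operator is unitarily equivalent to multiplication by $\lambda$ in $L^2(\Omega)$. Writing $\lambda^{-1}d\Omega$ as a sum of two measures of rank one, we obtain a measure $\nu$ on pairs $(\lambda,u)$, where $\lambda>0$ and $u$ is a real solution of $-u''=\lambda\rho u$. In these terms the eigenfunction expansion reads
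\begin{equation}\label{eq:exp}
(F(A)k_x,k_y)=\int F(\lambda)u(x)u(y)\,d\nu\qquad (F\text{ bounded},\ F(\infty)=0).
\end{equation}
If the spectrum is discrete, $\nu$ may be taken to count the eigenfunctions normalized in $\HH$.

Suppose $\rho_n\to\rho$. Weak convergence in $\HH$ implies locally uniform convergence, and $C_c^\infty$ is a common core. Hence the forms converge in the sense of Mosco, which is equivalent to the strong convergence $(1+K_n)^{-1}\to(1+K)^{-1}$ \cite{Mo}. It follows that the suitably normalized Weyl solutions converge locally uniformly. Their derivatives converge locally boundedly off the atoms of $\rho$, and $\Omega_n\to\Omega$ vaguely if $x_0$ is not an atom. We write
\[
F_n\rightsquigarrow F\quad\text{if the $F_n$ are uniformly bounded and $F_n(A_n)\to F(A)$ strongly.}
\]
This holds if $F_n=F\in C[0,\infty]$. It also holds if $\rho_n=\rho$ and $F_n\to F$ boundedly and pointwise.

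In local estimates $I$ denotes a compact interval in $(0,\infty)$. Their constants depend on $\rho$ only through a bound for its mass on a fixed larger compact interval.

\begin{lemma}\label{lem:est}
For $x<y$ in $I$, and with $|u|_I=\sup_I(|u|+|u'|)$,
\begin{gather}
\int u(x)^2d\nu\le x,\qquad \int(u(y)-u(x))^2d\nu\le y-x,\qquad \int\frac{(u'(y)-u'(x))^2}{\lambda}d\nu\le\rho((x,y]),\label{eq:B1}\\
\int\frac{u'(x)^2}{1+\lambda}d\nu\le C,\qquad \int_{\lambda\le N}|u|_I^2\,d\nu\le C_N.\label{eq:B2}
\end{gather}
\end{lemma}
\begin{proof}
The first two bounds follow from \eqref{eq:exp}. The vector $w=\int_{(x,y]}k_\xi\,d\rho(\xi)$ satisfies $|(w,v)|^2\le\rho((x,y])\|K^{1/2}v\|^2$, so $\|A^{1/2}w\|^2\le\rho((x,y])$. This is the third bound, because $u'(y)-u'(x)=-\lambda\int_{(x,y]}u\,d\rho$. The fourth follows from
\[
u'(x)=u(x+1)-u(x)-\int_0^1(u'(x+s)-u'(x))\,ds,
\]
and the last then follows from Gronwall's inequality.
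\end{proof}

For a real Borel function $f$ on $[0,\infty)$ with $|f(z)|\le C(1+z)$ we define a distribution and a seminorm by
\[
\V_f(\rho)[\chi]=\int f(\lambda)\,(\Lr u^2)[\chi]\,d\nu,\qquad \|\chi\|_*=\frac12\int x|\chi'''|\,dx .
\]

\begin{lemma}\label{lem:V}
Put $F=f/(1+z)$ and $F(\infty)=0$.
\begin{enumerate}
\item The integral converges absolutely, and $|\V_f(\rho)[\chi]|\le C\sup|F|\,\sup|\chi'''|$ if $\supp\chi\subset I$.
\item $|\V_f(\rho)[\chi]|\le\|\chi\|_*\sup_{z>0}|f(z)|/z$, with no dependence on $\rho$.
\item If $\rho_n\to\rho$ and $F_n\rightsquigarrow F$, then $\V_{f_n}(\rho_n)\to\V_f(\rho)$.
\item If $f=f(\infty)+O(1/z)$ at infinity, then $\V_f(\rho)=\Lr b_0$ with $b_0(x)=(f(A)k_x,k_x)$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{eq:square}, $(\Lr u^2)[\chi]=\frac1{2\lambda}\int\chi'''u^2dx$, which gives (2). On $I$ write $u=\bar u+\lambda\int_IG_I(\cdot,y)u(y)\,d\rho(y)$. Here $\bar u$ is the affine function equal to $u$ at the ends of $I$, and $G_I$ is the Dirichlet Green's function of $-d^2/dx^2$. Since $\int\chi'''\bar u^2dx=0$,
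\[
(1+\lambda)(\Lr u^2)[\chi]=\frac12\int\chi'''(x)\Big(u(x)^2+(u+\bar u)(x)\int_IG_I(x,y)u(y)\,d\rho(y)\Big)dx .
\]
With \eqref{eq:B1} this proves (1). It also expresses $\V_f(\rho)[\chi]$ through $\rho$ and the kernel $(F(A)k_x,k_y)$. Under the hypothesis of (3) these kernels converge uniformly on $I^2$. As $G_I$ vanishes at the ends of $I$, (3) follows.

If $f=O(1/z)$, then $\int|f|\,\|(u^2)'\|_{BV(I)}d\nu<\infty$ by Lemma \ref{lem:est}, so $\Lr$ commutes with the integral. It remains to prove (4) for $f=1$. For $\rho\in C_c^\infty$ we have $\V_1(\rho)=-\frac12\partial_x^3\int\min(x,y)^2d\rho(y)=\Lr x$, and (3) extends this to all $\rho$.
\end{proof}

\begin{definition}
A \emph{weak solution} of the deformation equation
\begin{equation}\label{eq:flow}
\boxed{\partial_t\rho=\V_f(\rho)}
\end{equation}
is a continuous map $t\mapsto\rho(t)\in\MM$, defined on an interval, such that $\rho(t_2)[\chi]-\rho(t_1)[\chi]=\int_{t_1}^{t_2}\V_f(\rho(t))[\chi]\,dt$ for all $t_1,t_2,\chi$.
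\end{definition}

The integrand is locally bounded. It is continuous if $F\in C[0,\infty]$, and Borel in general by a monotone class argument. Equation \eqref{eq:flow} is of ZS type. Indeed, for $z\notin\supp f$ put
\begin{equation}\label{eq:b}
b(x;z)=\int\frac{zf(\lambda)}{z-\lambda}\,u(x)^2d\nu .
\end{equation}
Then $b$ is continuous in $x$ and $|b|\le C_zx$. By \eqref{eq:square}, $z\V_f(\rho)=\frac12b'''+z\Lr b$, where $\Lr$ is applied under the integral sign. For bounded $f$ the term $\Lr b$ has its literal meaning, by Lemma \ref{lem:V}(4).

\section{Boundary conditions}\label{sec:BC}

Let $h+H>0$. Choose affine functions $c_0,\hat c_0$, positive on $(0,1)$, which satisfy the left and the right condition in \eqref{eq:BVP} respectively. The M\"obius map $\xi=c_0/\hat c_0$ is increasing and takes $(0,1)$ onto an interval $(\xi_0,\xi_1)\subset(0,\infty)$. We have $\xi_0=0$ exactly when $h=\infty$, and $\xi_1=\infty$ exactly when $H=\infty$. Since the Schwarzian derivative of $\xi$ vanishes, the substitution
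\begin{equation}\label{eq:Mob}
\hat\rho=\xi_*(\rho/\xi'),\qquad \hat v\circ\xi=\sqrt{\xi'}\,v,\qquad \hat b\circ\xi=\xi'b
\end{equation}
preserves the string equation and \eqref{eq:ZS}. Extend $\hat\rho$ by zero. The boundary conditions now say that $\hat v$ continues as a multiple of $\xi$ to the left of $\xi_0$, and as a constant to the right of $\xi_1$.

Thus \eqref{eq:BVP} is the half-line string of a measure supported in $[\xi_0,\xi_1]$. Any amount of mass may accumulate at a Dirichlet end, and any other end may carry a point mass. By a deformation of \eqref{eq:BVP} we mean a weak solution of \eqref{eq:flow} supported in $[\xi_0,\xi_1]$.

\begin{example}[Rational flows]\label{ex:rat}
Let $D$ be the characteristic function of \eqref{eq:BVP}, normalized as in \cite{CGS}. The one-pole flow of that paper is
\[
\partial_t\rho=\Lr b_0,\qquad \ep\, b_0(x)=D(0)G(x,x;0)-D(-\ep)G(x,x;-\ep).
\]
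The two coefficients depend only on $h,H$ and the spectrum, and we regard them as given numbers. The diagonal of $G$ transforms like $b$ under \eqref{eq:Mob}. By Lemma \ref{lem:V}(4) the flow is \eqref{eq:flow} with
\[
f(z)=\frac1\ep\Big(D(0)-D(-\ep)\frac z{z+\ep}\Big),
\]
which is $-2\beta$ in the notation of \cite{CGS}. The flows with several poles have generators $c+\sum c_j/(z+\ep_j)$. The smooth and discrete solutions considered in \cite{CGS} are weak solutions in our sense.
\end{example}

\section{Isospectrality for bounded generators}\label{sec:bounded}

Let $\BB$ be the space of bounded real Borel functions on $[0,\infty]$, and let
\[
\Af_x=\{v\in\HH:\ v(y)=y\text{ for }y\le x\}.
\]
A \emph{dressing} is a bounded invertible operator $R$ on $\HH$ such that $R\Af_x=\Af_{X(x)}$ for all $x$, where $X$ is an increasing homeomorphism of $(0,\infty)$. Dressings form a group. The shortest vector of $\Af_x$ is $k_x$, and $\|k_x\|^2=x$. Hence, with $S=R^*R$,
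\begin{equation}\label{eq:X}
X(x)=\min_{v\in\Af_x}(Sv,v),\qquad Rw_x=k_{X(x)},
\end{equation}
where $w_x$ is the minimizer. In particular $S$ determines $R$.

\begin{definition}
Let $\rho,\tilde\rho\in\MM$ and $g\in\BB$. We write $\tilde\rho=\Phi_g\rho$ if there is a dressing with
\[
R^*R=e^{-g(A)},\qquad R(1+K)^{-1}=(1+\tilde K)^{-1}R .
\]
\end{definition}

There is at most one such $\tilde\rho$. The operator $U=Re^{g(A)/2}$ is unitary, and $\tilde K=UKU^*$. Inverting and multiplying dressings, we find
\begin{equation}\label{eq:group}
\Phi_{-g}\Phi_g\rho=\rho,\qquad \Phi_{g_2}\Phi_{g_1}\rho=\Phi_{g_1+g_2}\rho,
\end{equation}
the first whenever $\Phi_g\rho$ exists and the second whenever its left side does. For a constant $c$ we can take $(Rv)(y)=e^{-c}v(e^cy)$, so $\Phi_c$ is a dilation. Existence in general rests on three lemmas.

\begin{lemma}\label{lem:mass}
If $\tilde\rho=\Phi_g\rho$ and $|g|\le B$, then $\tilde\rho([x,2x])\le C\rho([x/C,Cx])$ for all $x>0$, where $C$ depends only on $B$.
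\end{lemma}
\begin{proof}
Fix $w\in C_c^\infty(0,\infty)$ with $\|w-k_{2e^B}\|\le\frac12e^{-B/2}$, and let $v(y)=xw(y/x)$. By \eqref{eq:X}, $Rk_{2e^Bx}\in\Af_{2x}$. Hence $Rv(y)\ge y-\frac12\sqrt{xy}\ge x/2$ on $[x,2x]$, and
\[
\tfrac14x^2\tilde\rho([x,2x])\le\|\tilde K^{1/2}Rv\|^2=\|RK^{1/2}v\|^2\le e^B\int v^2d\rho .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:closed}
Suppose that $\rho_n\to\rho$, $g_n\rightsquigarrow g$, and that $\tilde\rho_n=\Phi_{g_n}\rho_n$ exist. Then $\Phi_g\rho$ exists, $\tilde\rho_n\to\Phi_g\rho$, $X_n\to X$ locally uniformly, and $U_n\to U$ strongly. Consequently a relation $F_n\rightsquigarrow F$ along $\rho_n$ also holds along $\tilde\rho_n$.
\end{lemma}
\begin{proof}
The operators $S_n=e^{-g_n(A_n)}$ tend strongly to $S=e^{-g(A)}$, with uniform upper and lower bounds. Define $X(x)$ and $w_x$ by the minimum problem in \eqref{eq:X}. If $\Pi_x$ is the projection onto the functions vanishing on $[0,x]$, then
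\[
w_x=k_x-(\Pi_xS\Pi_x+1-\Pi_x)^{-1}\Pi_xSk_x .
\]
Thus $w_x$ is jointly continuous in $x$ and $S$. So $X$ is continuous and $X_n\to X$ locally uniformly. Moreover $X$ is onto, since $X(x)/x$ is bounded above and below. From $U_n^*k_{X_n(x)}=S_n^{1/2}w_{n,x}$ we see that $U_n^*$ converges on a total set. It therefore converges strongly to an isometry $V$.

By Lemma \ref{lem:mass} we may pass to a subsequence with $\tilde\rho_n\to\tilde\rho\in\MM$. Then $V(1+\tilde K)^{-1}=(1+K)^{-1}V$, whence $Vg(\tilde A)=g(A)V$ and
\[
\|g_n(\tilde A_n)v-g(\tilde A)v\|=\|g_n(A_n)U_n^*v-U_n^*g(\tilde A)v\|\to0 .
\]
The first paragraph now applies to the dressings $R_n^{-1}$. It shows that $U_n$ converges strongly and $X_n^{-1}$ locally uniformly. Hence $X$ is a homeomorphism, and $R_n^{\pm1}\to R^{\pm1}$ strongly with $R=V^*S^{1/2}$. In the limit $R\Af_x\subset\Af_{X(x)}$ and $R^{-1}\Af_{X(x)}\subset\Af_x$. So $\tilde\rho=\Phi_g\rho$. As this measure is unique, the whole sequence converges.
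\end{proof}

We next describe $\Phi_g$ explicitly when $e^g$ is a M\"obius function. Let $\ep_1\ne\ep_2$ be positive, take $\psi$ at $z=-\ep_1$ and $\phi$ at $z=-\ep_2$, and set
\[
m_1=\frac{\psi'}{\ep_1\psi},\quad m_2=\frac{\phi'}{\ep_2\phi},\quad p=m_2-m_1,\quad q=\ep_2m_2-\ep_1m_1,\quad \kappa=\frac1{\ep_2}-\frac1{\ep_1}.
\]
Then $m_i'=\rho-\ep_im_i^2$. Also $m_1\le0$ and $m_2\ge1/(\ep_2x)$, so $p,q>0$ and $q/p$ lies between $\ep_1$ and $\ep_2$. Let $M$ be a primitive of $\rho$, and let $u$ solve $-u''=\lambda\rho u$. We define $X$, $\tilde M$ and $\tilde u$ by
\begin{equation}\label{eq:Darboux}
X=x-\frac\kappa p,\qquad \tilde M\circ X=M-m_1+\frac{\ep_1m_1p}{q},\qquad \tilde u\circ X=u-\frac{\kappa\,(u'+\lambda m_2u)}{(1+\lambda/\ep_2)\,p}.
\end{equation}
The Riccati equations give $X'=q^2/(\ep_1\ep_2p^2)$. For smooth $\rho$ they also give $(\tilde M\circ X)'=\rho/X'$. In other words $\tilde\rho=\tilde M'$ satisfies
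\begin{equation}\label{eq:quad}
\tilde\rho(X)\,X'^2=\rho .
\end{equation}

\begin{lemma}\label{lem:Darboux}
Let $e^{g(z)}=(1+z/\ep_2)/(1+z/\ep_1)$. For every $\rho\in\MM$ the measure $\Phi_g\rho$ exists and equals $\tilde M'$, and its dressing has the map $X$ of \eqref{eq:Darboux}. Moreover,
\begin{equation}\label{eq:exptilde}
(F(\tilde A)k_y,k_y)=\int F(\lambda)e^{g(\lambda)}\tilde u(y)^2d\nu\qquad(F\in\BB,\ F(\infty)=0).
\end{equation}
\end{lemma}
\begin{proof}
Assume first that $\rho\in C_c^\infty(0,\infty)$. The functions $\tau=\psi\phi p/\kappa$ and $\sigma=\psi\phi q/(\ep_2-\ep_1)$ have no zeros on $[0,\infty)$, have opposite signs, and satisfy
\[
\tau'=\psi'\phi',\qquad\sigma'=\rho\psi\phi,\qquad\tau-\psi'\phi=-\ep_1\sigma,\qquad\tau-\psi\phi'=-\ep_2\sigma .
\]
We have $X=x-\psi\phi/\tau$ and $X'=\ep_1\ep_2\sigma^2/\tau^2$. So $X$ is a bi-Lipschitz diffeomorphism of $[0,\infty)$.

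Given a function $v$ and a primitive $Q$ of $\phi'v'$, put $\tilde v\circ X=v-\psi Q/\tau$. Suppose that $-v''=\rho w$, and let $Z=Q-\phi v'$. Then $Z'=\rho\phi w$, so $\phi'w-\ep_2Z$ is a primitive of $\phi'w'$. We use it to define $\tilde w$. The identities above yield
\[
\tilde v'\circ X=v'+\frac{\psi'Z}{\ep_1\sigma},\qquad(\tilde v'\circ X)'=\frac{\rho\tau}{\ep_1\sigma}\Big(w-\frac{\psi Z}\sigma\Big),\qquad\tilde w\circ X=-\frac{\ep_2\sigma}\tau\Big(w-\frac{\psi Z}\sigma\Big),
\]
and hence
\begin{equation}\label{eq:intertw}
-\tilde v''=\tilde\rho\tilde w .
\end{equation}
Taking $v=u$, $w=\lambda u$ and $Q=(\lambda\phi'u+\ep_2\phi u')/(\lambda+\ep_2)$ shows that the function $\tilde u$ of \eqref{eq:Darboux} solves $-\tilde u''=\lambda\tilde\rho\tilde u$. This computation is purely local. Taking $v=w=0$ and $Q=1$ shows that $\tilde\psi\circ X=\psi/\tau$ defines a solution of $\tilde\psi''=\ep_2\tilde\rho\tilde\psi$.

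For $v\in\HH$ define $Rv=\tilde v$ with $Q(0)=0$. Then
\begin{equation}\label{eq:ground}
\sqrt{X'}\;\big(\tilde\psi\,(Rv/\tilde\psi)'\big)\circ X=\sqrt{\ep_2/\ep_1}\;\psi\,(v/\psi)' .
\end{equation}
Both $\psi$ and $\tilde\psi$ are zero-free on $[0,\infty)$ and constant near infinity. Therefore $v\mapsto\psi(v/\psi)'$ is an isomorphism of $\HH$ onto $L^2(0,\infty)$, and
\[
\int\psi^2\big((v/\psi)'\big)^2dx=((1+\ep_1K)v,v).
\]
The same holds for $\tilde\psi,\ep_2,\tilde K$. So $R$ is bounded and invertible, and $R^*(1+\ep_2\tilde K)R=\frac{\ep_2}{\ep_1}(1+\ep_1K)$. Equation \eqref{eq:intertw} with $v=Kw$ gives $RK=\tilde KR$. Hence
\[
R^*R=\frac{\ep_2}{\ep_1}(1+\ep_1K)(1+\ep_2K)^{-1}=e^{-g(A)} .
\]
By \eqref{eq:ground}, $v$ vanishes on $[0,x]$ if and only if $Rv$ vanishes on $[0,X(x)]$. If $v\in\Af_x$, then $Q=\phi$ and $Rv\circ X=X$ on $[0,x]$. Thus $R$ is a dressing. For an eigenfunction $u$ we have $Ru=\tilde u$, and \eqref{eq:exptilde} follows.

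For general $\rho$ take nonnegative $\rho_n\in C_c^\infty$ tending to $\rho$. Lemma \ref{lem:closed} applies, and the formulas for $X$ and $\tilde M$ pass to the limit off the atoms. At a point $x$ which is not an atom, $\tilde u(X(x))^2$ is a quadratic form in the Cauchy data of $u$. Its coefficients converge locally uniformly in $\lambda$, and the measures $\Omega_n$ at $x$ converge vaguely. This gives \eqref{eq:exptilde} for $F\in C_c(0,\infty)$ and a dense set of $y$, which suffices.
\end{proof}

Let $\GG\subset C[0,\infty]$ be the additive group generated by the constants and the functions $g$ of Lemma \ref{lem:Darboux}. The functions $\gamma=c+\sum c_j/(z+\ep_j)$ are dense in $C[0,\infty]$. For such a $\gamma$ and a large integer $L$ consider the path
\begin{equation}\label{eq:path}
g_t=tc+L\sum_j\log\frac{z+\ep_j+tc_j/L}{z+\ep_j}\in\GG .
\end{equation}
As $L\to\infty$ we have $\partial_tg_t\to\gamma$, uniformly in $z$ and in bounded $t$. In particular $\GG$ is dense in $C[0,\infty]$.

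\begin{theorem}\label{thm:bounded}
The measure $\Phi_g\rho$ exists for all $\rho\in\MM$ and $g\in\BB$, and its support is $X(\supp\rho)$. The curve $\Phi_{tg}\rho$ is a weak solution with generator $g$, and $(\Phi_{tg}\rho)[\chi]$ is $C^1$ in $t$.
\end{theorem}
\begin{proof}
First let $\rho\in C_c^\infty$, let $g_t$ be a path \eqref{eq:path}, and put $\rho(t)=\Phi_{g_t}\rho$. By \eqref{eq:Darboux} the map $X(x,t)$ is smooth, and \eqref{eq:quad} holds. Differentiating the minimum in \eqref{eq:X}, we get
\[
\partial_tX=-\big((\partial_tg_t)(A)e^{-g_t(A)}w_x,w_x\big)=-b_0(X),\qquad b_0(y)=\big((\partial_tg_t)(A(t))k_y,k_y\big).
\]
Differentiating \eqref{eq:quad} then gives $\partial_t\rho(t)=\mathcal L_{\rho(t)}b_0=\V_{\partial_tg_t}(\rho(t))$.

In general let $\rho_n$ be the restriction of $\rho$ to $[1/n,n]$, mollified at scale $n^{-2}$. By Lusin's theorem there are uniformly bounded functions $\gamma_j$ of the above form with $\gamma_j(A)\to g(A)$ strongly. For fixed $j$ we have $\gamma_j(A_n)\to\gamma_j(A)$. After passing to a subsequence of $\rho_n$ we therefore have $\gamma_n\rightsquigarrow g$. Choose paths $g_{n,t}$ with $|\partial_tg_{n,t}-\gamma_n|\le1/n$ for $|t|\le n$. Then $g_{n,t}\rightsquigarrow tg$ and $\partial_tg_{n,t}\rightsquigarrow g$.

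By Lemma \ref{lem:closed}, $\Phi_{tg}\rho$ exists and is the limit of $\Phi_{g_{n,t}}\rho_n$. Lemmas \ref{lem:V}, \ref{lem:mass} and \ref{lem:closed} allow us to pass to the limit in the integrated equation. They also show that $\V_g(\Phi_{tg}\rho)$ is continuous in $t$. Finally, \eqref{eq:quad} for $\rho_n$ gives $\supp\Phi_g\rho\subset X(\supp\rho)$ in the limit. The inverse dressing gives the opposite inclusion.
\end{proof}

\section{Well-posedness and linearization for sublinear generators}\label{sec:main}

Let $\FF$ be the space of real Borel functions on $[0,\infty)$ which are bounded on bounded sets and satisfy $f(z)=o(z)$ as $z\to\infty$. For $f\in\FF$ put
\[
f_N=f1_{[0,N]}\in\BB,\qquad\eta_N=\sup_{z>N}|f(z)|/z .
\]

\subsection{The limit $N\to\infty$}

For $N>L$ we have $\Phi_{f_N}=\Phi_{f_N-f_L}\Phi_{f_L}$. Theorem \ref{thm:bounded} and Lemma \ref{lem:V}(2) then give $|(\Phi_{f_N}\rho-\Phi_{f_L}\rho)[\chi]|\le\eta_L\|\chi\|_*$. Hence
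\[
\Phi_f\rho:=\lim_{N\to\infty}\Phi_{f_N}\rho
\]
exists as a nonnegative distribution, that is, in $\MM$. The same argument shows that for bounded $f$ this agrees with the earlier definition, whatever the value $f(\infty)$, and that
\begin{equation}\label{eq:speed}
|(\Phi_f\rho-\Phi_g\rho)[\chi]|\le\|\chi\|_*\,\sup_{z>0}\frac{|f(z)-g(z)|}z\qquad(f,g\in\FF,\ \rho\in\MM).
\end{equation}

\begin{proposition}\label{prop:exist}
For $f,g\in\FF$ we have $\Phi_g\Phi_f=\Phi_{f+g}$, and $\Phi_{tf}\rho$ is a weak solution of \eqref{eq:flow} on $\R$. If $f$ is continuous, $\Phi_{tf}\rho$ is jointly continuous in $(t,\rho)$.
\end{proposition}
\begin{proof}
For $g\in\BB$, \eqref{eq:speed} shows that $\Phi_g\Phi_{f_N}\rho=\Phi_{f_N+g}\rho\to\Phi_{f+g}\rho$, uniformly in $g$. If $g\in C[0,\infty]$, then $\Phi_g$ is continuous by Lemma \ref{lem:closed}, so $\Phi_g\Phi_f\rho=\Phi_{f+g}\rho$. By the same lemma and the uniformity just noted, both sides respect bounded pointwise limits in $g$. The identity therefore holds for all $g\in\BB$. Applying it to $g_N$ gives it for $g\in\FF$.

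Let $\rho(t)=\Phi_{tf}\rho$. By the group law and \eqref{eq:speed},
\[
\big|\big(\rho(t+s)-\Phi_{sf_N}\rho(t)\big)[\chi]\big|\le|s|\,\eta_N\|\chi\|_* .
\]
Divide by $s$, let $s\to0$, and then let $N\to\infty$. We find that $\rho(t)[\chi]$ has the derivative $\V_f(\rho(t))[\chi]$ at every $t$. This derivative is locally bounded, so $\rho(t)$ is a weak solution.

For continuous $f$ use continuous cutoffs in place of $1_{[0,N]}$. By \eqref{eq:speed} the flow is then a limit of continuous flows, uniformly in $\rho$ and in bounded $t$.
\end{proof}

\subsection{The Lax pair of a weak solution}

In this subsection and the next, $f\in\FF$ and $\rho(t)$ is \emph{any} weak solution on a compact time interval containing $0$. A superscript $\delta$ denotes convolution in $x$ with $\delta^{-1}\zeta(x/\delta)$, where $\zeta\in C_c^\infty(-1,1)$ is even, nonnegative, and has integral one.

\begin{lemma}\label{lem:Lax}
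\begin{enumerate}
\item Let $z=-\ep<0$, and let $m$ be $\phi'/(\ep\phi)$ or $\psi'/(\ep\psi)$. Then, in the sense of distributions,
\[
\partial_tm=\Big(bm-\frac{b'}{2\ep}\Big)',\qquad b=b(\cdot\,;-\ep).
\]
\item If $f=0$ on $[0,N]$, the spectral parts of the operators $A(t)$ in $(0,N)$ are unitarily equivalent.
\end{enumerate}
\end{lemma}
\begin{proof}
In case (2) let $z$ range over a disc $|z|\le N'<N$. Choose an interval $I_0$ so short that $|z|\,|I_0|$ times the $\rho(t)$-mass of a fixed neighbourhood of $I_0$ is at most $\frac12$ for all $t$. Let $\theta\in C_c^\infty(I_0)$ be nonnegative with integral one. Then $\pi(v)=(\int\theta v,\int\theta v')$ is a system of coordinates on the solutions of $-v''=z\rho(t)v$, with uniformly bounded inverse. The same is true for $\rho^\delta(t)$ when $\delta$ is small.

We transport solutions in time by requiring
\begin{equation}\label{eq:transport}
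\frac d{dt}\pi(v)=\pi\big(bv'-\tfrac12b'v\big),
\end{equation}
where $b$ is given by \eqref{eq:b}. The right side is defined by $\int\vartheta(bv'-\frac12b'v)=\int b\,(\frac32\vartheta v'+\frac12\vartheta'v)$ for $\vartheta=\theta$ and $\vartheta=-\theta'$. So \eqref{eq:transport} is a linear ordinary differential equation for $\pi(v)$. Its coefficients are bounded and measurable in $t$, holomorphic in $z$, and real for real $z$. Define $v_\delta$ in the same way from $\rho^\delta$ and $b^\delta$, with the same initial coordinates. The coefficients converge boundedly, so $v_\delta\to v$ locally uniformly in $x$, and $v_\delta'\to v'$ boundedly almost everywhere.

Let $r=\partial_tv_\delta-b^\delta v_\delta'+\frac12(b^\delta)'v_\delta$. For almost every $t$ we have $\pi(r)=0$. Differentiating the equation for $v_\delta$ and using \eqref{eq:flow} gives
\begin{equation}\label{eq:r}
r''+z\rho^\delta r=-\big(z\partial_t\rho^\delta-\tfrac12(b^\delta)'''-z\mathcal L_{\rho^\delta}b^\delta\big)v_\delta=-zE^\delta v_\delta .
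\end{equation}
Here $E^\delta$ is the commutator of Lemma \ref{lem:comm} with $F(\lambda)=zf(\lambda)/(z-\lambda)$. This $F$ tends to zero at infinity because $f=o(\lambda)$.

Let $\Gamma(\cdot,y)$ solve $\Gamma''+z\rho^\delta\Gamma=\delta_y$ with $\pi(\Gamma)=0$. As a function of $y$, $\Gamma(x,y)$ vanishes outside the convex hull of $I_0\cup\{x\}$. By variation of constants it is Lipschitz in $y$, uniformly in $\delta$, $t$, and $x$ in compact sets. Since $r(x)=-zE^\delta[\Gamma(x,\cdot)v_\delta]$, Lemma \ref{lem:comm} shows that $r\to0$ locally uniformly in $x$, boundedly for almost every $t$.

Now let $z<0$ and take $v=v_1+iv_2$, where $v_1,v_2$ are independent real solutions. Then $v$ has no zeros. Because $|b|\le Cx$, through every point $(x,t)$ there passes a Carath\'eodory solution of $\dot x=-b$ which remains in $(0,\infty)$ on the whole time interval. Along it,
\[
\frac d{dt}\arg v_\delta=(b^\delta-b)\operatorname{Im}\frac{v_\delta'}{v_\delta}+\operatorname{Im}\frac r{v_\delta}\longrightarrow0
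\]
boundedly, so $\arg v$ is constant. Thus a real transported solution which has a zero at one time has a zero at all times. The transport therefore preserves the cone of positive solutions and, by continuity in $t$, each of its edges. In other words, it takes left and right Weyl solutions to left and right Weyl solutions. For either of them, let $\delta\to0$ in
\[
\partial_t\log v_\delta=b^\delta v_\delta'/v_\delta-\tfrac12(b^\delta)'+r/v_\delta
\]
and differentiate in $x$. This proves (1).

In case (2), let $T(z)$ be the matrix of the transport from time $0$ to time $t$, acting on Cauchy data at $x_0$. It is holomorphic and invertible for $|z|<N'$, and real for real $z$. By the identity theorem it preserves the directions of $\boldsymbol\phi$ and $\boldsymbol\psi$ for nonreal $z$ as well. Hence $\mathcal W(z;t)=T\mathcal W(z;0)T^T/\det T$. Stieltjes inversion gives $d\Omega(t)=T\,d\Omega(0)\,T^T/\det T$ on $(0,N')$. Since $N'<N$ is arbitrary, (2) follows.
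\end{proof}

\subsection{Darboux transformations of weak solutions}

\begin{lemma}\label{lem:cov}
For every $g\in\BB$, the curve $\Phi_g\rho(t)$ is a weak solution with the same generator $f$.
\end{lemma}
\begin{proof}
The functions $g$ for which this holds for all weak solutions form a set closed under addition. It contains the constants, which act by dilations. By Lemmas \ref{lem:V}, \ref{lem:mass} and \ref{lem:closed} it is closed under bounded pointwise limits. Since $\GG$ is dense in $C[0,\infty]$, it suffices to consider $g$ as in Lemma \ref{lem:Darboux}. Write $\tilde\rho(t)=\Phi_g\rho(t)$ and fix $\chi$.

\smallskip\noindent\emph{Step 1: a local formula for $\tilde\rho[\chi]$.}
Normalize $M$ by $M[\theta]=0$, where $\theta$ is a fixed test function with integral one. Put $l_i=M-m_i$, so that $l_i'=\ep_im_i^2$. On compact intervals $M$, $l_i$ and $l_i'$ are bounded in $BV$, and $p,q$ are bounded below, uniformly in $t$. We have $p=l_1-l_2$ and $q=(\ep_2-\ep_1)M+\ep_1l_1-\ep_2l_2$. By \eqref{eq:Darboux}, $\tilde\rho[\chi]=\int P(x,l,M)\,dx$, where
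\[
P=-\chi'\Big(x-\frac\kappa p\Big)\frac{q^2l_1+\ep_1pq\,(M-l_1)}{\ep_1\ep_2p^2}=P_0(x,l)+P_1(x,l)M+P_2(x,l)M^2 .
\]
The coefficients $P_j$ are smooth where $p>0$. It is essential that $P$ is only quadratic in $M$, the one variable which can jump.

Choose $I$ so large that the integrand vanishes near its ends for all $t$, and put $\Lambda_\delta=\int_IP(x,l^\delta,M^\delta)\,dx$. Then $\Lambda_\delta\to\tilde\rho[\chi]$. We will prove that $\frac d{dt}\Lambda_\delta\to\V_f(\tilde\rho)[\chi]$ boundedly for almost every $t$, which gives the lemma.

For a pair $(\lambda,u)$ define
\begin{equation}\label{eq:var}
M_u=\rho u^2-\frac{u'^2}\lambda+c_u,\qquad m_{i,u}=\frac{(\ep_iu^2m_i-uu')'}{\ep_i+\lambda}=\rho u^2-\frac{(u'-\ep_im_iu)^2}{\ep_i+\lambda},
\end{equation}
and $l_{i,u}=M_u-m_{i,u}$. The constant $c_u$ is fixed by $M_u[\theta]=0$. By \eqref{eq:flow} and Lemma \ref{lem:Lax}(1), $\partial_tM=\int fM_u\,d\nu$ and $\partial_tl_i=\int fl_{i,u}\,d\nu$. Therefore
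\[
\frac{d\Lambda_\delta}{dt}=\int f(\lambda)J_\delta(u)\,d\nu,\qquad J_\delta(u)=\int_I\Big(P_M\,M_u^\delta+\sum_iP_{l_i}\,l_{i,u}^\delta\Big)dx,
\]
with the partial derivatives of $P$ evaluated at $(x,l^\delta,M^\delta)$.

\smallskip\noindent\emph{Step 2: the range $\lambda>N\ge1$ contributes $O(\eta_N)$, uniformly in $\delta$ and $t$.}
By \eqref{eq:square} and \eqref{eq:var},
\[
\int_{\lambda>N}fM_u\,d\nu=c-\tfrac12a'',\qquad\int_{\lambda>N}fl_{i,u}\,d\nu=y_i',
\]
where $c=\frac12\int\theta''a\,dx$ and
\[
a=\int_{\lambda>N}\frac f\lambda u^2d\nu,\qquad y_i=cx-\int_{\lambda>N}\frac{\ep_if}{\ep_i+\lambda}\Big(u^2m_i+\frac{uu'}\lambda\Big)d\nu .
\]
By Lemma \ref{lem:est}, $a$, $c$ and $y_i$ are $O(\eta_N)$ on compact intervals. The function $P_{l_i}$ is bounded in $BV$, so $\int P_{l_i}(y_i^\delta)'dx=O(\eta_N)$. Denoting total $x$-derivatives by primes, we also have
\[
-\frac12\int P_M(a^\delta)''dx=\frac12\int(P_1'+2P_2'M^\delta)(a^\delta)'dx+\int P_2\,\rho^\delta(a^\delta)'dx .
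\]
The first term is $O(\eta_N)$ because $P_1'+2P_2'M^\delta$ is bounded in $BV$. The second is $O(\eta_N)$ by Lemma \ref{lem:crit}, because $P_2$ is uniformly Lipschitz.

\smallskip\noindent\emph{Step 3: an identity for smooth data.}
Let $\rho$ be smooth on $I$, let $u$ be a solution, and let $m_1,m_2$ be any solutions of the Riccati equations with $p,q>0$. The variation \eqref{eq:var} changes $\rho$ by $\Lr u^2$. It respects the Riccati equations, since $m_{i,u}'=\Lr u^2-2\ep_im_im_{i,u}$. Let $\mathcal D$ be this variation minus $u^2\partial_x$, and put $a_i=1+\lambda/\ep_i$ and $Y_i=u'+\lambda m_iu$. Then
\[
\lambda\,\mathcal Dm_i=\frac{Y_i^2}{a_i}-u'^2,\qquad Y_2-Y_1=\lambda pu,\qquad a_2-a_1=\lambda\kappa,\qquad\tilde u\circ X=\frac{a_1Y_2-a_2Y_1}{a_2\lambda p}.
\]
It follows that
\[
\mathcal DX=-u^2+\frac{\kappa\,\mathcal Dp}{p^2}=-\frac{(a_1Y_2-a_2Y_1)^2}{a_1a_2\lambda^2p^2}=-e^{g(\lambda)}\,\tilde u^2\circ X .
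\]
To vary $\rho$ by $\Lr u^2$ is to carry $\rho\,dx^2$ with velocity $-u^2$. By \eqref{eq:quad}, $\tilde\rho\,dX^2$ is then carried with velocity $\mathcal DX$, so $\tilde\rho$ varies by $e^{g(\lambda)}\mathcal L_{\tilde\rho}\tilde u^2$. Since $-\tilde u''=\lambda\tilde\rho\tilde u$, equation \eqref{eq:square} gives
\begin{equation}\label{eq:perm}
\int_I\Big(P_MM_u+\sum_iP_{l_i}l_{i,u}\Big)dx=\frac{e^{g(\lambda)}}{2\lambda}\int\chi'''(y)\,\tilde u(y)^2dy,
\end{equation}
provided $\supp\chi$ lies in the interior of $X(I)$.

\smallskip\noindent\emph{Step 4: the range $\lambda\le N$.}
The oscillation of $u'^2/\lambda$ on a compact interval $I'$ is at most $2\rho(I')|u|_{I'}^2$. Hence $|J_\delta(u)|\le C_N|u|_{I'}^2$ for a suitable $I'\supset I$, and this bound is $\nu$-integrable by \eqref{eq:B2}.

Fix $t$ and $u$. Solve the equations for $u,\psi,\phi$ with $\rho^\delta$ in place of $\rho$, keeping the Cauchy data at a point which is not an atom. The new solutions $u_\delta,\psi_\delta,\phi_\delta$ converge uniformly on compact intervals, and their derivatives converge boundedly almost everywhere. The associated functions $M^\delta-m_{i,\delta}$ are uniformly Lipschitz, so they converge uniformly to $l_i$. Moreover $(\rho u^2)^\delta-\rho^\delta u_\delta^2\to0$ in $L^1_{\rm loc}$, because $u$ is continuous. Therefore the variations \eqref{eq:var} of these smooth data differ from $M_u^\delta$ and $l_{i,u}^\delta$ by $o(1)$ in $L^1(I)$. The corresponding values of $P_M$ and $P_{l_i}$ differ by $o(1)$ uniformly. Applying \eqref{eq:perm} to the smooth data, we obtain
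\[
J_\delta(u)\longrightarrow\frac{e^{g(\lambda)}}{2\lambda}\int\chi'''\tilde u^2dy .
\]
By \eqref{eq:exptilde}, the integral of $f$ times this limit over $1/L<\lambda\le N$ is $\V_{f1_{(1/L,N]}}(\tilde\rho)[\chi]$. Letting $L\to\infty$ and using dominated convergence, we get $\int_{\lambda\le N}fJ_\delta\,d\nu\to\V_{f_N}(\tilde\rho)[\chi]$. Step 2 and $N\to\infty$ complete the proof.
\end{proof}

\subsection{Uniqueness and the evolution of the spectral data}

If $\int_0^1x\,d\rho<\infty$, the Volterra equation
\begin{equation}\label{eq:Volt}
\varphi(x,\lambda)=x-\lambda\int_0^x(x-y)\varphi(y,\lambda)\,d\rho(y)
\end{equation}
defines the solution with $\varphi\sim x$ at the origin. In \eqref{eq:exp} one can then take $u=\varphi(\cdot,\lambda)$ and $d\nu=\lambda^{-1}d\mu(\lambda)$, where $\mu$ is the scalar \emph{spectral measure}. Its mass at an eigenvalue is the norming constant $\lambda/\|\varphi\|^2=1/\int\varphi^2d\rho$. Every finite measure on $[0,1]$ is of this type after the substitution \eqref{eq:Mob}.

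\begin{theorem}\label{thm:main}
Let $\rho_0$ be any nonnegative Radon measure on $(0,\infty)$. Let $f$ be a real Borel function on $[0,\infty)$, bounded on bounded sets, with $f(z)=o(z)$ as $z\to\infty$.
\begin{enumerate}
\item Equation \eqref{eq:flow} has the global weak solution $\rho(t)=\Phi_{tf}\rho_0$. Every weak solution with $\rho(0)=\rho_0$ coincides with it on its interval of definition.
\item All these flows commute. If $f$ is continuous, $\rho(t)$ depends continuously on $(t,\rho_0)$.
\item The string operators of $\rho(t)$ and $\rho_0$ are unitarily equivalent.
\item Suppose $f$ is bounded, put $f(\infty)=0$, and let $w_x$ minimize $(e^{-tf(A_0)}v,v)$ over $\Af_x$. Then the function $\mathsf G(y)=G(y,y;-1)$ of $\rho(t)$, and with it $\rho(t)$, is given by
\[
\mathsf G\big((e^{-tf(A_0)}w_x,w_x)\big)=\big(e^{-tf(A_0)}(1+K_0)^{-1}w_x,w_x\big),\qquad\rho(t)=\frac{2\mathsf G\mathsf G''-\mathsf G'^2+1}{4\mathsf G^2}.
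\]
For unbounded $f$, the solution is the limit of those with generators $f_N$.
\item If $\int_0^1x\,d\rho_0<\infty$, the same holds for $\rho(t)$, and
\[
\boxed{d\mu(\lambda;t)=e^{tf(\lambda)}\,d\mu(\lambda;0).}
\]
\end{enumerate}
\end{theorem}
\begin{proof}
Existence and (2) are Proposition \ref{prop:exist}.

To prove uniqueness, let $\rho(t)$ be any weak solution and put $\rho(t,s)=\Phi_{sf_N}\rho(t)$. By Lemma \ref{lem:cov} and Theorem \ref{thm:bounded}, this is a weak solution with generator $f$ in $t$, and with generator $f_N$ in $s$. The functions $\V_f(\rho(t,s))[\chi]$ and $\V_{f_N}(\rho(t,s))[\chi]$ are locally bounded, and they are continuous in $s$ by Lemma \ref{lem:closed}. We may therefore mollify $\rho(t,s)[\chi]$ in $s$, differentiate along the line $s=t_0-t$, and remove the mollification. Thus $t\mapsto\rho(t,t_0-t)$ is a weak solution with generator $f-f_N$. It joins $\Phi_{t_0f_N}\rho_0$ to $\rho(t_0)$, so Lemma \ref{lem:V}(2) gives
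\[
\big|\big(\rho(t_0)-\Phi_{t_0f_N}\rho_0\big)[\chi]\big|\le|t_0|\,\eta_N\|\chi\|_* .
\]
Letting $N\to\infty$ proves (1).

For (3) write $\Phi_{tf}=\Phi_{t(f-f_N)}\Phi_{tf_N}$. The factor $\Phi_{tf_N}$ preserves $A$ up to unitary equivalence. By Lemma \ref{lem:Lax}(2), the other factor does so for the part of $A$ in $(0,N)$. Since $N$ is arbitrary, the parts of $A(t)$ and $A_0$ in each interval $(j,j+1]$ are equivalent, and we take the direct sum.

In (4), the first formula follows from \eqref{eq:X}. The second follows from $\mathsf G=\phi\psi/W$ by differentiation.

It suffices to prove (5) for $t=1$. Call a sequence in $\MM$ \emph{tight} if $\sup_n\int_{(0,r]}x\,d\rho_n\to0$ as $r\to0$. For a tight convergent sequence, \eqref{eq:Volt} shows that $\varphi_n\to\varphi$ locally uniformly in $(x,\lambda)$. Given $L$, choose $x$ so small that $\varphi(x,\lambda)\ne0$ on $[0,L]$. Using \eqref{eq:exp} at this $x$, we see that
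\begin{equation}\label{eq:muconv}
g_n\rightsquigarrow g\quad\text{implies}\quad e^{g_n}\mu_n\to e^g\mu\ \text{ vaguely on }(0,\infty).
\end{equation}

If $\rho\in C_c^\infty$ and $g\in\GG$, an eigenfunction $\varphi$ lies in some $\Af_x$. So $R\varphi=\tilde\varphi$, and $R^*R=e^{-g(A)}$ gives $\tilde\mu=e^g\mu$. Next let $g\in\BB$. The approximations $\rho_n$ of $\rho_0$ in the proof of Theorem \ref{thm:bounded} are tight, and so are their images, by Lemma \ref{lem:mass}. Applying \eqref{eq:muconv} to $\rho_n$, and with $g_n=0$ to the images, we get $\tilde\mu=e^g\mu$ again.

Finally, for $0<r'<r$ there is a test function with $0\le\chi\le x$, equal to $x$ on $[r',r]$ and supported in $[r'/2,2r]$, such that $\|\chi\|_*\le C$ with $C$ absolute. By \eqref{eq:speed}, for $N\ge L$,
\[
\int_{(0,r]}x\,d\Phi_{f_N}\rho_0\le\int_{(0,2r]}x\,d\Phi_{f_L}\rho_0+C\eta_L .
\]
Hence the sequence $\Phi_{f_N}\rho_0$ is tight. Its spectral measures $e^{f_N}\mu$ therefore converge to that of $\Phi_f\rho_0$.
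\end{proof}

We now return to \eqref{eq:BVP}. For $h=H=\infty$ the theorem applies as it stands. For the other conditions with $h+H>0$ it applies as long as the mass remains in $[\xi_0,\xi_1]$, and this can be read off the initial data.

\begin{corollary}\label{cor:life}
Let $f$ be bounded and $\rho_0\ne0$. Let $x_-(t)$ and $x_+(t)$ be the infimum and the supremum of $\supp\rho(t)$, and put $x_\pm=x_\pm(0)$. If $x_->0$, respectively $x_+<\infty$, then
\[
\frac1{x_-(t)}=\frac{(e^{tf(A_0)}k_{x_-},k_{x_-})}{x_-^2},\qquad\text{respectively}\qquad x_+(t)=(e^{-tf(A_0)}k_{x_+},k_{x_+}).
\]
The times at which $x_-(t)\ge\xi_0$ and $x_+(t)\le\xi_1$ form an interval. This is the maximal interval of existence of the deformation of \eqref{eq:BVP}.
\end{corollary}
\begin{proof}
By Theorem \ref{thm:bounded}, $x_\pm(t)=X(x_\pm)$. Functions vanishing on $\supp\rho_0$ lie in $\ker K_0$, on which $S=e^{-tf(A_0)}$ is a scalar. Hence the minimizer in \eqref{eq:X} at $x_+$ is $k_{x_+}$. For the same reason $w=S^{-1}k_{x_-}$ is linear on $[0,x_-]$, and the minimizer at $x_-$ is $x_-w/w(x_-)$. This gives the formulas. Their right sides are convex in $t$, so the times in question form an interval. It is maximal by uniqueness.
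\end{proof}

\begin{remark}
If $h<\infty$ and $f(A_0)k_{x_-}\ne0$, then $1/x_-(t)$ is unbounded on $\R$. The mass therefore crosses the left end at a finite positive or negative time. The same applies to the right end. So the mass gaps assumed in \cite{CGS} do not in general persist at an end which is not of Dirichlet type.
\end{remark}

\section{Examples of generators at the borders of the class}\label{sec:ex}

\begin{example}[Failure of uniqueness for $f(z)=z$]
Here $\V_f(\rho)=-\frac12a'''$, where $a(x)=\int u(x)^2d\nu$ is the squared norm of the projection of $k_x$ onto $(\ker K)^\perp$. If $\rho$ has full support, then $a=x$ and $\rho$ is a stationary solution. In particular Lebesgue measure is stationary, in violation of the law in Theorem \ref{thm:main}(5).

Now let $\rho=\sum_{j\ge1}m_j\delta_{x_j}$ with $0=x_0<x_1<\cdots\to\infty$, and put $l_j=x_{j+1}-x_j$. On $[x_j,x_{j+1}]$ we have $a=x-(x-x_j)(x_{j+1}-x)/l_j$. Thus \eqref{eq:flow} becomes a form of the Toda lattice,
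\[
\dot x_j=-\frac1{m_j},\qquad\dot m_j=\frac1{l_{j-1}}-\frac1{l_j}.
\]
Put $y_0=0$ and $y_j=2\Gamma(j+\frac12)/\Gamma(j)$. For $j\ge1$ we have $y_{j+1}-y_j=y_j/(2j)$ and $y_j-y_{j-1}=y_j/(2j-1)$. Hence
\[
x_j=\sqrt{-t}\,y_j,\qquad m_j=2\sqrt{-t}/y_j
\]
is a solution for $t<0$. Since $y_j\sim2\sqrt j$, the ratio $m_j/l_j=4j/y_j^2$ tends to $1$ as $j\to\infty$, and $\sup_jl_j\to0$ as $t\uparrow0$. So $\rho(t)\to dx$ as $t\uparrow0$. We have found two weak solutions on $(-\infty,0]$ with the same value at $t=0$. The hypothesis $f=o(z)$ cannot be weakened to $f=O(z)$.
\end{example}

\begin{example}[Poles at the origin]
The CH flow and the higher flows of \cite{GS} have generators $z^{-k}$. Suppose the spectrum of $\rho_0$ lies in $[c,\infty)$ with $c>0$. Theorem \ref{thm:main}, applied to $\max(z,c)^{-k}$, gives a global solution with the same spectrum. It is therefore a solution with generator $z^{-k}$. Decreasing $c$ shows that it is unique among the weak solutions whose spectra stay away from zero, locally uniformly in time.
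\end{example}

\section{Appendix I: estimates for mollifiers}

In this appendix $\chi$ ranges over the functions supported in $I$ with Lipschitz constant at most $1$, and $\delta$ is small.

\begin{lemma}\label{lem:crit}
Let $a=\int_{\lambda\ge1}F(\lambda)u^2d\nu$ with $F$ bounded. Then $|\int\chi\,\rho^\delta(a^\delta)'dx|\le C\sup|F|$, uniformly in $\delta$ and $\chi$.
\end{lemma}
\begin{proof}
Assume $|F|\le1$. The integral equals $\int(\chi\,(a^\delta)')^\delta d\rho$. Since $|(a^\delta)'|\le C/\delta$, it differs by $O(1)$ from $\int\chi\,(a^{\delta\delta})'d\rho$. Write $\Delta_sv(x)=v(x+s)-v(x)$. Then $(a^{\delta\delta})'=\int\omega_\delta(s)\Delta_sa\,ds$ with a kernel supported in $[-2\delta,2\delta]$ and satisfying $\int|s\,\omega_\delta(s)|\,ds\le C$. So it is enough to prove that $|\int\chi\,\Delta_sa\,d\rho|\le C|s|$.

For a single solution we use $\Delta_s(u^2)=(\Delta_su)^2+2u\Delta_su$ and $\rho u=-u''/\lambda$, and integrate by parts. Since $2u'\Delta_su'=\Delta_s(u'^2)-(\Delta_su')^2$, the result is
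\[
\int\chi\,\Delta_s(u^2)\,d\rho=\int\chi\,(\Delta_su)^2d\rho+\frac1\lambda\int\Big(2\chi'u'\Delta_su+(\Delta_{-s}\chi)\,u'^2-\chi\,(\Delta_su')^2\Big)dx .
\]
Integrate the absolute values of the four terms over $\lambda\ge1$. The first gives $O(|s|)$ by \eqref{eq:B1}. So do the second and the third, by \eqref{eq:B2} and $\Delta_su=\int_x^{x+s}u'$. By \eqref{eq:B1} the fourth gives at most $C\int_I\rho([x-|s|,x+|s|])\,dx\le C|s|$.
\end{proof}

\begin{lemma}\label{lem:comm}
Let $F$ be a bounded complex Borel function tending to zero at infinity, and let
\[
E^\delta=\int F(\lambda)\Big((\Lr u^2)^\delta-\mathcal L_{\rho^\delta}(u^2)^\delta\Big)d\nu .
\]
Then $\sup_\chi|E^\delta[\chi]|$ is at most $C\sup|F|$, and it tends to zero with $\delta$.
\end{lemma}
\begin{proof}
The range $\lambda>N\ge1$ contributes at most $C\sup_{\lambda>N}|F|$. For the first term this follows from $\Lr u^2=(\rho u^2-u'^2/\lambda)'$ and Lemma \ref{lem:est}. For the second it follows from Lemma \ref{lem:crit}, since $(\mathcal L_{\rho^\delta}a^\delta)[\chi]=\int\rho^\delta(\chi\,(a^\delta)'-\chi'a^\delta)\,dx$.

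For a single solution put $w=(u^2)'$. The bracket in $E^\delta$, applied to $\chi$, is
\[
-\int\chi'\big((\rho u^2)^\delta-\rho^\delta(u^2)^\delta\big)dx+\int\chi\,\big((\langle w\rangle\rho)^\delta-\rho^\delta w^\delta\big)dx .
\]
This is bounded by $C|u|_{I'}^2$ for a slightly larger interval $I'$. The first integral tends to zero because $u$ is continuous. The second does too, because $\int\chi\rho^\delta w^\delta dx=\int(\chi w^\delta)^\delta d\rho$ and, the mollifier being even, $(\chi w^\delta)^\delta\to\chi\langle w\rangle$ boundedly at every point. The convergence is uniform in $\chi$, by the Arzel\`a--Ascoli theorem for the second integral. By \eqref{eq:B2} and dominated convergence, the contribution of $\lambda\le N$ is at most $C_N\sup|F|$ and tends to zero. Taking $N=1$ gives the bound, and $N\to\infty$ gives the convergence.
\end{proof}

\section{Appendix II: Neumann--Neumann conditions}

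For $h=H=0$ we regard $\rho\ne0$ as a finite measure with compact support in $\R$ and total mass $\mathfrak m$. Let $z_n$ be the positive eigenvalues and $u_n$ the eigenfunctions, which are constant near $\pm\infty$, normalized by $\int u_n'^2dx=1$. The norming constants are $\mu_n=z_nu_n(-\infty)^2$. For bounded $f$ the deformation equation is
\begin{equation}\label{eq:NN}
\partial_t\rho=\sum_nf(z_n)\Lr u_n^2=(b\rho-e)',\qquad b=\sum_nf(z_n)u_n^2,\quad e=\sum_n\frac{f(z_n)}{z_n}u_n'^2 .
\end{equation}

We use Krein's dual string \cite{KK}. Let $M(x)=\rho((-\infty,x])$, and let $x(y)$ be its generalized inverse. The dual string is the finite measure $\rho^*=dx(y)$ on $(0,\mathfrak m)$, with Dirichlet conditions. Its eigenvalues are the $z_n$, and its normalized eigenfunctions satisfy $u_n^*(M(x))=u_n'(x)/\sqrt{z_n}$ and $(u_n^*)'(y)=-\sqrt{z_n}\,u_n(x(y))$. If $b^*,e^*$ are formed from the $u_n^*$, we thus have $e=b^*\circ M$ and $e^*=b\circ x$. The functions $b$ and $b^*$ are bounded and continuous, by Bessel's inequality and $\sum1/z_n<\infty$.

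Up to a uniform translation, the Neumann--Neumann flows of \cite{CGS} have the form \eqref{eq:NN}. Indeed, for $\mathsf G=\phi\psi/W$ at $z=-\ep$ we have $\Lr\mathsf G=(\rho\mathsf G+\phi'\psi'/(\ep W))'$, and $-\phi'\psi'/(\ep W)$ is the diagonal Green's function of the dual string at $M(x)$. Expanding both Green's functions on the supports gives $\Lr\mathsf G=\rho'/(\ep\mathfrak m)+\sum\frac{z_n}{z_n+\ep}\Lr u_n^2$.

\begin{proposition}
Let $f$ be bounded, and let $\rho_0\ne0$ be a finite nonnegative measure with compact support. Then \eqref{eq:NN} has a global weak solution on the line. It is unique among the weak solutions whose supports are bounded locally uniformly in time. The $z_n$ are constant, and $\mu_n(t)=e^{tf(z_n)}\mu_n(0)$.
\end{proposition}
\begin{proof}
A weak solution of this kind conserves $\mathfrak m$ and satisfies $\partial_tM=b\rho-e$. For $\chi\in C_c^\infty(0,\mathfrak m)$ we have $\rho^*[\chi]=\int\chi(M)\,dx$. Differentiate $\int\chi(M^\delta)\,dx$ and use that $(b\rho)^\delta-b\rho^\delta\to0$ in $L^1$. In the limit,
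\[
\frac d{dt}\rho^*[\chi]=\int b\,d(\chi\circ M)-\int\chi'(M)\,e\,dx=\int\chi'e^*dy-\int\chi'b^*d\rho^* .
\]
So $\rho^*$ is a Dirichlet weak solution with generator $f$, to which Theorem \ref{thm:main} applies. The dual string determines $\rho$ up to translation. The translation is fixed, because $\frac d{dt}\int x\,d\rho=\int e\,dx-\int b\,d\rho=0$. This proves uniqueness. The spectral statements follow from $\mu_n^*=z_n\mu_n$.

For existence, let $\rho^*(t)$ be the Dirichlet solution starting at $\rho_0^*$. In the coordinates of section \ref{sec:BC} its total mass is a constant multiple of $\int(1+\xi)^2d\hat\rho^*$. By Lemma \ref{lem:mass} this is locally bounded in $t$. Choose the primitive $x(y,t)$ of $\rho^*(t)$ which has the given initial value and satisfies $\partial_tx=b^*\rho^*-e^*$. Let $\rho(t)$ be the image of $dy$ under $x(\cdot,t)$. For $\chi\in C_c^\infty(\R)$ and $\vartheta\in C_c(0,\mathfrak m)$, the same mollification gives
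\[
\frac d{dt}\int\vartheta\,\chi(x)\,dy=\int\vartheta\,b^*d(\chi\circ x)-\int\vartheta\,\chi'(x)\,e^*dy .
\]
Letting $\vartheta\uparrow1$, we obtain $\frac d{dt}\rho[\chi]=\int\chi'e\,dx-\int\chi'b\,d\rho$, which is \eqref{eq:NN}.
\end{proof}

This solution deforms \eqref{eq:BVP} with $h=H=0$ for as long as its support lies in $[0,1]$.

\begin{thebibliography}{99}
\bibitem{BSS} R. Beals, D. H. Sattinger and J. Szmigielski, Acoustic scattering and the extended Korteweg--de Vries hierarchy, \emph{Adv. Math.} 140 (1998).
\bibitem{Be} R. V. Bessonov, Wiener--Hopf operators admit triangular factorization, arXiv:1805.08115.
\bibitem{CGS} K. Colville, D. Gomez and J. Szmigielski, On isospectral deformations of an inhomogeneous string, arXiv:1606.00924.
\bibitem{CM} A. Constantin and L. Molinet, Global weak solutions for a shallow water equation, \emph{Comm. Math. Phys.} 211 (2000).
\bibitem{DLT} P. Deift, L.-C. Li and C. Tomei, Toda flows with infinitely many variables, \emph{J. Funct. Anal.} 64 (1985).
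\bibitem{DL} R. J. DiPerna and P.-L. Lions, Ordinary differential equations, transport theory and Sobolev spaces, \emph{Invent. Math.} 98 (1989).
\bibitem{EK} J. Eckhardt and A. Kostenko, The conservative Camassa--Holm flow with step-like irregular initial data, arXiv:2310.06658.
\bibitem{ET} J. Eckhardt and G. Teschl, On the isospectral problem of the dispersionless Camassa--Holm equation, \emph{Adv. Math.} 235 (2013); arXiv:1205.5831.
\bibitem{ET2} J. Eckhardt and G. Teschl, Sturm--Liouville operators with measure-valued coefficients, \emph{J. Anal. Math.} 120 (2013).
\bibitem{GS} A. Z. G\'orski and J. Szmigielski, Isospectral flows for the inhomogeneous string density problem, arXiv:1710.01149.
\bibitem{KK} I. S. Kac and M. G. Krein, On the spectral functions of the string, \emph{Amer. Math. Soc. Transl. (2)} 103 (1974).
\bibitem{KV} R. Killip and M. Vi\c{s}an, KdV is well-posed in $H^{-1}$, \emph{Ann. of Math.} 190 (2019).
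\bibitem{Ko} S. Kotani, \emph{Korteweg--de Vries Flows with General Initial Conditions}, Springer, 2024.
\bibitem{Li} L.-C. Li, Factorization problem on the Hilbert--Schmidt group and the Camassa--Holm equation, \emph{Comm. Pure Appl. Math.} 61 (2008).
\bibitem{McK} H. P. McKean, Geometry of KdV (1): addition and the unimodular spectral classes, \emph{Rev. Mat. Iberoamericana} 2 (1986).
\bibitem{Mo} U. Mosco, Composite media and asymptotic Dirichlet forms, \emph{J. Funct. Anal.} 123 (1994).
\bibitem{OR} D. C. Ong and C. Remling, Generalized Toda flows, arXiv:1801.03053.
\bibitem{RS} A. G. Rasin and J. Schiff, B\"acklund transformations for the Camassa--Holm equation, arXiv:1508.05636.
\bibitem{Re} C. Remling, Toda maps, cocycles, and canonical systems, arXiv:1712.00503.
\bibitem{Sy} W. W. Symes, The QR algorithm and scattering for the finite nonperiodic Toda lattice, \emph{Physica D} 4 (1982).
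\end{thebibliography}

\end{document}
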